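# A short proof of an explicit form of Chen's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bordignon, Johnston and Starichkova proved an explicit lower bound for the number of ways to write an even $N>\exp(\exp 32.7)$ as a prime plus a product of at most two primes. We give a short proof, which also lowers the threshold to $\exp(\exp 20)$ and multiplies the constant by $200$. The proof treats the exceptional zero without a division into cases, needs no new machine computation, and uses only the classical zero-free region.

## 1. Introduction

For even $N$, let $\pi_2(N)$ be the number of primes $p$ such that $N-p$ is a prime or a product of two distinct primes. With $\gamma$ Euler's constant, put
$$U_N=2e^{-\gamma}\prod_{p>2}\Big(1-\frac1{(p-1)^2}\Big)\prod_{2<p\mid N}\frac{p-1}{p-2}.$$

**Theorem.** *For every even $N\ge\exp(\exp 20)$,*
$$\pi_2(N)>\frac1{25}\cdot\frac{U_NN}{\log^2N}.$$

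### Previous work

Chen [C] proved a bound of this shape for large $N$, with an ineffective threshold. Building on Nathanson [N] and correcting Yamada [Y], Bordignon, Johnston and Starichkova [BJS] obtained the constant $2\cdot10^{-4}$ for $N>\exp(\exp32.7)$. Their count also allows $N-p$ to be the square of a prime. Our theorem therefore contains both their main theorem and its squarefree corollary.

Johnston [J] simplified and generalised their treatment of the exceptional zero, without numerical constants. His argument still separates small and large exceptional moduli, and uses an alternating sum of sifting functions.

In 2026, OpenAI [O] announced the exclusion of Landau–Siegel zeros. Li and Shen [LS1, LS2] obtained $\pi_2(N)>0$ for every even $N\ge4$. They use the generalised Riemann hypothesis, citing a proof announced by Alpöge, together with the numerical verification of Goldbach's conjecture and computer certificates. (I know [LS1] only through the account in [LS2].) We use neither announcement.

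### What is new

The contribution is the proof. We keep Chen's weights and switching argument, arranged as in [N, Ch. 10], and replace the parts that make [BJS] long.

1. **The exceptional character.** We sieve exactly by the primes dividing its conductor. The character then only multiplies the main term by a factor within $10^{-4}$ of $1$ (Lemma 5). This one statement serves all three sieve estimates. It replaces the case distinctions, the several forms of the Bombieri–Vinogradov theorem and the alternating sums in [BJS, §§4–8].

2. **The linear sieve.** We define the sieve parameter through the Euler product instead of a logarithm. One induction then gives the classical functions $F$ and $f$, with no error in the main term (Lemma 1). This replaces [BJS, §2], including its 500 numerically bounded integrals and its computation with the primes up to $10^{12}$.

3. **The numerics.** The final inequality is a comparison of three logarithms.

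Measuring primes by the Euler product already occurs in [LS2, §2.1], within a randomised Rosser sieve. Here it gives a general inequality of Jurkat–Richert type [JR] without constructing sieve weights. Exact sieving by small primes is used in [N] and [BJS]. Keeping an exceptional character in the main term, and building its conductor into an auxiliary modulus, are familiar from other problems [MV1, RuS].

## 2. Quoted results

The letters $p,q$ denote primes. We write $\sum^*$ for a sum over primitive characters, and $\psi(t,\chi)=\sum_{n\le t}\Lambda(n)\chi(n)$. No result of [BJS] is used, and no upper or lower bound for a sifting function is quoted.

**(A) Primes** [RS, Theorems 1, 5, 7]. There is a constant $b_0$ such that, for $x>286$,
$$\frac x{\log x}\Big(1+\frac1{2\log x}\Big)<\pi(x)<\frac x{\log x}\Big(1+\frac3{2\log x}\Big),$$
$$\Big|\sum_{p\le x}\frac1p-\log\log x-b_0\Big|\le\frac1{2\log^2x},\qquad \Big|e^\gamma\log x\prod_{p\le x}\Big(1-\frac1p\Big)-1\Big|\le\frac1{2\log^2x}.$$
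By taking left limits, the last two bounds also hold with $p<x$.

**(B) The functions $F,f$** [HR, Ch. 8, §2]. These are the continuous functions with $F(s)=2e^\gamma/s$ and $f(s)=0$ on $(0,2]$, and with $(sF(s))'=f(s-1)$ and $(sf(s))'=F(s-1)$ for $s>2$. The function $F$ is non-increasing, $f$ is non-decreasing, and both are $1+O(e^{-s})$. Integration gives
$$sF(s)=2e^\gamma\quad(0<s\le3),\qquad sf(s)=2e^\gamma\log(s-1)\quad(2\le s\le4),\tag{1}$$
$$\begin{aligned}F(s)-1&=\frac1s\int_s^\infty(1-f(t-1))\,dt\quad(s>1),\\ 1-f(s)&=\frac1s\int_s^\infty(F(t-1)-1)\,dt\quad(s>2).\end{aligned}\tag{2}$$

**(C) The large sieve** [IK, Theorem 7.13].
$$\sum_{r\le Q}\frac r{\varphi(r)}\sum_{\chi\bmod r}^*\Big|\sum_{n\le M}a_n\chi(n)\Big|^2\le(M+Q^2)\sum_{n\le M}|a_n|^2.$$

**(D) Vaughan's mean value theorem**, in the form [AH, Theorem 1.2], which [BJS] also quote. For $x\ge4$,
$$\sum_{r\le Q}\frac r{\varphi(r)}\sum_{\chi\bmod r}^*\max_{t\le x}|\psi(t,\chi)|\le49\big(4x+2x^{1/2}Q^2+6x^{2/3}Q^{3/2}+5x^{5/6}Q\big)\log^{7/2}x.$$

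**(E) Zeros.** Let $\chi$ be primitive of conductor $r>1$, and write zeros as $\rho=\beta+i\tau$.

1. [M, Theorem 1.] For any modulus $m$, the product of the Dirichlet $L$-functions modulo $m$ has at most one zero, counted with multiplicity, with $\beta\ge1-1/(10\log\max(m,m|\tau|,10))$. Such a zero is real and belongs to a quadratic character.
2. [B1, Proposition 1.11.] If $\chi$ is quadratic, every real zero $\beta>0$ of $L(s,\chi)$ satisfies $\beta\le1-40/(\sqrt r\log^2r)$.
3. [B2, Corollary 1.2, weakened.] For $t\ge10$, at most $t\log(rt)$ nontrivial zeros of $L(s,\chi)$ have $|\tau|\le t$.
4. [MV2, Theorem 12.10.] For non-integral $x>1$,
$$\psi(x,\chi)=-\sum_\rho\frac{x^\rho}\rho-\frac12\log(x-1)-\frac{\chi(-1)}2\log(x+1)+C(\chi).$$
The sum is over the nontrivial zeros, ordered by $|\tau|$, and converges boundedly on compact subsets of $(1,\infty)$.

## 3. The linear sieve

Let $\mathcal P$ be a finite set of primes, and let $g$ be multiplicative with $0\le g(p)<1$ on $\mathcal P$. Put
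$$\Pi(x)=\prod_{p\in\mathcal P,\ p<x}p,\qquad V(x)=\prod_{p\mid\Pi(x)}(1-g(p)).$$
For a finite set $\mathcal E$ of integers, let $\mathcal E_d$ consist of the multiples of $d$ in $\mathcal E$. Let $S(\mathcal E,x)$ count the elements of $\mathcal E$ coprime to $\Pi(x)$.

**Lemma 1.** *Let $c>0$ satisfy $V(p)\log p\le c$ for all $p\in\mathcal P$. For $X\ge0$ and $D>1$, put*
$$s=\frac{V(x)\log D}c,\qquad R=\sum_{d\le D,\ d\mid\Pi(x)}\big||\mathcal E_d|-g(d)X\big|.$$
*Then $S(\mathcal E,x)\ge XV(x)f(s)-R$. If $s>1$, then also $S(\mathcal E,x)\le XV(x)F(s)+R$.*

*Proof.* We prove both bounds by induction on the number of primes dividing $\Pi(x)$. Sums over $p$ run over these primes, and are empty in the base case. The lower bound is trivial for $s\le2$. So assume $s>1$ for the upper bound and $s>2$ for the lower bound.

Classifying the removed elements by their least prime factor in $\mathcal P$ gives Buchstab's identity
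$$S(\mathcal E,x)=|\mathcal E|-\sum_pS(\mathcal E_p,p).$$
Apply the induction hypothesis to $S(\mathcal E_p,p)$, with $g(p)X$ and $D/p$ in place of $X$ and $D$. Writing $\Delta=(\log D)/c$, the new parameter is
$$s_p=\frac{V(p)\log(D/p)}c\ge\Delta V(p)-1\ge s-1.$$
Thus $D/p>1$, and $s_p>1$ when $s>2$, so the hypothesis applies. The resulting remainders and $\big||\mathcal E|-X\big|$ add up to $R$, as one sees by classifying $d>1$ by its largest prime factor.

The intervals $\big(V(p)(1-g(p)),\,V(p)\big]$ have lengths $g(p)V(p)$ and partition $(V(x),1]$. In particular $\sum_pg(p)V(p)=1-V(x)$. The monotonicity of $f$ and $F$ now gives
$$S(\mathcal E,x)\le XV(x)+X\sum_pg(p)V(p)\big(1-f(\Delta V(p)-1)\big)+R,$$
$$S(\mathcal E,x)\ge XV(x)-X\sum_pg(p)V(p)\big(F(\Delta V(p)-1)-1\big)-R.$$

Both $h=1-f$ and $h=F-1$ are non-negative and non-increasing. The sums above are therefore lower Riemann sums:
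$$\sum_pg(p)V(p)\,h(\Delta V(p)-1)\le\int_{V(x)}^1h(\Delta v-1)\,dv\le\frac{V(x)}s\int_s^\infty h(t-1)\,dt.$$
Now apply (2). ∎

## 4. The two sets

From now on $N$ is even and $L=\log N\ge e^{20}$. Put
$$z=N^{1/8},\quad y=N^{1/3},\quad D=N^{0.499},\quad H=N^{0.4995},\quad\varepsilon=10^{-4},\quad P=\prod_{p<y,\ p\nmid N}p.$$
Since $e^{20}>4\cdot10^8$, we have
$$L\ge10^6\log^2L,\qquad\text{and hence}\qquad N^{1/2000}\ge L^{100}.\tag{3}$$
We use (3) without comment to compare powers of $N$ and $L$.

Let $\underline p$ be the largest power of $1+1/L$ not exceeding $p$. Define
$$\mathcal A=\{p:y<p\le N\},\qquad\mathcal B=\{p_1p_2p_3:z\le p_1<y\le p_2<p_3,\ \ \underline{p_1}\,p_2p_3\le N\}.$$
The rounding serves to separate $p_1$ from $p_2p_3$. Every element of $\mathcal B$ is at most $(1+1/L)N$.

Write $t_p=(\log p)/L$. For every interval $I\subset[1/8,1]$, (A) gives $\sum_{t_p\in I}1/p\le\int_Idt/t+64/L^2$. If $h:I\to[0,4]$ is monotone, apply this to each interval $\{h>\lambda\}$ and integrate over $0\le\lambda\le4$. We obtain
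$$\sum_{t_p\in I}\frac{h(t_p)}p\le\int_Ih(t)\frac{dt}t+\frac1L.\tag{4}$$

**Lemma 2.** *We have $|\mathcal A|\ge N/L$ and $|\mathcal B|\le0.372\,N/L$.*

*Proof.* By (A), $|\mathcal A|\ge N/L+N/(2L^2)-y\ge N/L$.

Suppose $p_1,p_2$ occur in an element of $\mathcal B$, and write $t_i=t_{p_i}$. Then $1/3\le t_2\le(1-t_1)/2+L^{-2}$. By (A), the number of choices for $p_3$ is at most
$$\pi\Big(\frac{(1+1/L)N}{p_1p_2}\Big)\le\frac{(1+\varepsilon)N}L\cdot\frac1{p_1p_2(1-t_1-t_2)}.$$
By (4) and the inequality $\log u\le\frac12(u-1/u)$ for $u\ge1$,
$$\begin{aligned}\sum_{p_2}\frac1{p_2(1-t_1-t_2)}&\le\int_{1/3}^{(1-t_1)/2}\frac{dt}{t(1-t_1-t)}+\frac2L\\&=\frac{\log(2-3t_1)}{1-t_1}+\frac2L\le\frac{3(1-3t_1)}{2(2-3t_1)}+\frac2L.\end{aligned}$$
Now sum over $p_1$ by (4). Since
$$\int_{1/8}^{1/3}\frac{3(1-3t)}{2(2-3t)}\frac{dt}t=\frac34\Big[\log\big(t(2-3t)\big)\Big]_{1/8}^{1/3}=\frac34\log\frac{64}{39}<0.3715,$$
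we get $|\mathcal B|\le(1+\varepsilon)(0.3715+3/L)N/L<0.372\,N/L$. ∎

## 5. Character sums

Let $y\le u\le v\le2N$. Proper prime powers contribute at most $L\sqrt v$ to $\sum_{n\le v}\Lambda(n)/\log n$. Partial summation therefore gives, for every character $\chi$,
$$\Big|\sum_{u<p\le v}\chi(p)\Big|\le\frac12\max_{u\le t\le v}|\psi(t,\chi)-\psi(u,\chi)|+L\sqrt v.\tag{5}$$

Put $T=L^{40}$ and $\eta=1/(500\log L)$. Call a primitive character of conductor $1<r\le L^{10}$ *exceptional* if its $L$-function has a zero with $\beta\ge1-\eta$ and $|\tau|\le T$.

**Lemma 3.** *There is at most one exceptional character. If it exists, it is quadratic and its conductor exceeds $3\cdot10^6$. Every other primitive $\chi$ of conductor $1<r\le L^{10}$ satisfies*
$$\Big|\sum_{u<p\le v}\chi(p)\Big|\le vL^{-18}\qquad(y\le u\le v\le2N).$$

*Proof.* Since $rT\le L^{50}$, (E1) shows that an exceptional character is quadratic and that the zero in question is real. Two exceptional characters would contradict (E1) modulo the product of their conductors. By (E2), the conductor satisfies $\sqrt r\log^2r\ge40/\eta\ge4\cdot10^5$, which forces $r>3\cdot10^6$.

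Let $\chi$ be non-exceptional, and put $\delta=L^{-20}$. Subtract (E4) at $x=\lambda u$ from (E4) at $x=\lambda v$, and average over $1\le\lambda\le1+\delta$. The left side differs from $\psi(v,\chi)-\psi(u,\chi)$ by at most $2(\delta v+1)\log(4N)\le5vL^{-19}$. The logarithms on the right contribute at most $2L\le vL^{-19}$. Up to sign, a zero $\rho$ contributes the average of
$$\int_{\lambda u}^{\lambda v}t^{\rho-1}\,dt=\lambda^\rho\,\frac{v^\rho-u^\rho}\rho.$$

If $|\tau|\le T$, the left expression has modulus at most $\int_0^{2v}t^{-\eta}dt\le3v^{1-\eta}\le3vL^{-60}$, because $\eta\log v\ge L/(1500\log L)\ge60\log L$. By (E3) there are at most $TL$ such zeros. Together they contribute at most $3vL^{-19}$.

If $|\tau|>T$, integrating the right expression in $\lambda$ bounds the average by $5v/(\delta\tau^2)$. By (E3),
$$\sum_{|\tau|>T}\frac1{\tau^2}\le2\int_T^\infty\frac{\log(rt)}{t^2}\,dt\le\frac LT.$$
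So these zeros contribute at most $5vL^{-19}$.

Thus $|\psi(v,\chi)-\psi(u,\chi)|\le14vL^{-19}$ whenever $y\le u\le v\le2N$. Now apply (5). ∎

Let $\mathcal C$ denote either $\mathcal A$ or $\mathcal B$. For $m\mid P$, put
$$\mathcal C(\chi,m)=\sum_{n\in\mathcal C,\ (n,m)=1}\chi(n).$$
The condition $(n,m)=1$ always holds on $\mathcal A$, and on $\mathcal B$ it restricts only $p_1$.

**Lemma 4.** *For every $m\mid P$,*
$$\sum_{1<r\le H}\frac1{\varphi(r)}\sum^*_{\substack{\chi\bmod r\\\chi\text{ not exceptional}}}|\mathcal C(\chi,m)|\le\frac{2N}{L^5}.$$

*Proof.* Let $r\le L^{10}$. Lemma 3 gives $|\mathcal A(\chi,m)|\le NL^{-18}$. Applied to the sum over $p_3$, it also gives
$$|\mathcal B(\chi,m)|\le2NL^{-18}\sum_{p_1,p_2\le N}\frac1{p_1p_2}\le NL^{-15}.$$
So these conductors contribute at most $N/L^5$.

Cover the remaining conductors by at most $L$ ranges $(Q/2,Q]$ with $L^{10}\le Q\le H$. It suffices to show that, for each such $Q$,
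$$\Sigma:=\sum_{1<r\le Q}\frac r{\varphi(r)}\sum_{\chi\bmod r}^*|\mathcal C(\chi,m)|\le\frac{QN}{2L^6}.$$
Note that each of $N$, $N^{1/2}Q^2$, $N^{2/3}Q^{3/2}$ and $N^{15/16}Q$ is at most $QNL^{-10}$.

For $\mathcal A$, (5) and (D) give $\Sigma\le(49\cdot17L^{7/2}+L)\,QNL^{-10}$. This is enough, since $\sqrt L>2\cdot10^4$.

For $\mathcal B$, fix one of the at most $L^2$ values $b$ of $\underline{p_1}$. The corresponding part of $\mathcal B(\chi,m)$ is the product of a character sum over $p_1\le M_1=2b$ and one over integers $p_2p_3\le M_2=N/b$. Both have coefficients $0$ or $1$. Also $M_1M_2=2N$ and $M_1,M_2\le2N^{7/8}$. By Cauchy's inequality and (C), this part contributes at most
$$\sqrt{2N}\,(\sqrt{M_1}+Q)(\sqrt{M_2}+Q)\le2N+4N^{15/16}Q+2N^{1/2}Q^2\le8QNL^{-10}.$$
Hence $\Sigma\le8QNL^{-8}$, which is again enough. ∎

## 6. Absorbing the exceptional character

If there is an exceptional character $\chi_1$ and its conductor divides $P$, let $k$ be that conductor. Otherwise let $k=1$. Let $W$ be the product of the primes $p\mid P$ such that $p<10^5$ or $p\mid k$.

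All prime factors of $W$ are less than $z$. The bound $\prod_{p\le x}p\le4^x$ and (3) give
$$\log W\le10^5\log4+10\log L\le500\log^2L\le L/2000,$$
so $DW\le H$. Put
$$V_0=\prod_{p\mid W}\Big(1-\frac1{p-1}\Big),\qquad\mathcal C'=\{N-n:n\in\mathcal C,\ (N-n,W)=1\}.$$

**Lemma 5.** *There is a real number $X_{\mathcal C}$ between $(1-\varepsilon)V_0|\mathcal C|$ and $(1+\varepsilon)V_0|\mathcal C|$ such that*
$$\sum_{d\le D,\ d\mid P/W}\Big||\mathcal C'_d|-\frac{X_{\mathcal C}}{\varphi(d)}\Big|\le\frac N{L^3}.$$

*Proof.* Put $Y=\chi_1(N)\,\mathcal C(\chi_1,1)$ if $k>1$, and $Y=0$ otherwise. Then $Y$ is real and $|Y|\le|\mathcal C|$.

Let $d\mid P$ and $d\le H$. Since $(d,N)=1$, orthogonality gives
$$\#\{n\in\mathcal C:d\mid N-n\}=\frac1{\varphi(d)}\sum_{rm=d}\ \sum_{\chi\bmod r}^*\overline\chi(N)\,\mathcal C(\chi,m)=:\frac{|\mathcal C|+\mathbf 1_{k\mid d}Y}{\varphi(d)}+E(d).$$
The main term comes from the trivial and exceptional characters, with $m$ replaced by $1$. Each replacement changes $\mathcal C(\chi,m)$ by at most $6N/z$. Indeed, $m<z^4$ has at most three prime factors $\ge z$, while the elements of $\mathcal C$ are at most $2N$ and have no prime factor below $z$.

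By (A), $\sum_{m\mid P}1/\varphi(m)\le\prod_{p<y}(1-1/p)^{-1}\le L$. Lemma 4 now gives
$$\sum_{d\le H,\ d\mid P}|E(d)|\le L\Big(\frac{12N}z+\frac{2N}{L^5}\Big)\le\frac N{L^3}.\tag{6}$$

Next let $d\mid P/W$ and $d\le D$. For $\ell\mid W$ we have $k\mid d\ell$ if and only if $k\mid\ell$. This condition does not depend on $d$, which is why we put $k$ into $W$. Möbius inversion gives
$$|\mathcal C'_d|=\frac{X_{\mathcal C}}{\varphi(d)}+\sum_{\ell\mid W}\mu(\ell)E(d\ell),$$
where
$$X_{\mathcal C}=\sum_{\ell\mid W}\frac{\mu(\ell)}{\varphi(\ell)}\big(|\mathcal C|+\mathbf 1_{k\mid\ell}Y\big)=V_0\Big(|\mathcal C|+\frac{\mu(k)Y}{\prod_{p\mid k}(p-2)}\Big).$$
The products $d\ell$ are distinct and at most $H$, so (6) bounds the total error.

Finally, if $k>1$, then $k$ is odd, squarefree and greater than $3\cdot10^6$. Since $p-2\ge p^{2/3}$ for $p\ge5$, we have $\prod_{p\mid k}(p-2)\ge(k/3)^{2/3}>1/\varepsilon$. ∎

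## 7. Proof of the theorem

We use the notation of §3, with $\mathcal P$ the set of primes dividing $P/W$ and $g=1/\varphi$. Below, $q$ runs over the primes $q\ge z$ in $\mathcal P$. These are exactly the primes in $[z,y)$ that do not divide $N$.

### Step 1. Chen's inequality

We claim that
$$2\pi_2(N)\ge2S(\mathcal A',z)-\sum_qS(\mathcal A'_q,z)-S(\mathcal B',y)-\frac{4N}z.\tag{7}$$

Give each $a=N-p$ counted by $S(\mathcal A',z)$ the weight $2-\nu(a)-\mathbf 1_{a\in\mathcal B}$, where $\nu(a)$ is the number of primes $q$ dividing $a$. If $a\in\mathcal B$, then $N-a=p>y$ is prime, and so is counted by $S(\mathcal B',y)$. The total weight is therefore at least the sum of the first three terms on the right of (7).

Discard $a$ if $p\mid N$, if $a=1$, or if $a$ is divisible by the square of an integer $\ge z$. This discards at most $2L+1+N/(z-1)\le2N/z$ values, each of weight at most $2$.

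Every remaining $a$ is coprime to $N$. Hence it has no prime factor below $z$, it is squarefree, and $\nu(a)$ counts all its prime factors below $y$. Since $a<y^3$, at most two of its prime factors are $\ge y$. If $a$ has three or more prime factors, then either $\nu(a)\ge2$, or $\nu(a)=1$ and $a\in\mathcal B$. In both cases its weight is at most $0$. Every other remaining $a$ has weight at most $2$ and is counted by $\pi_2(N)$. This proves (7).

### Step 2. The Euler product

For $10^5\le x\le y$,
$$\begin{aligned}V_0V(x)&\le\prod_{p<x,\ p\nmid N}\Big(1-\frac1{p-1}\Big)\\&=e^\gamma U_N\prod_{p<x}\Big(1-\frac1p\Big)\prod_{p\ge x}\Big(1-\frac1{(p-1)^2}\Big)^{-1}\prod_{p\ge x,\ p\mid N}\Big(1-\frac1{p-1}\Big),\end{aligned}$$
with equality in the first line when $x\ge z$.

In the last line, the second product lies in $[1,1+1/(x-2)]$, by comparison with the telescoping product over all integers $\ge x$. The third lies in $[1-2L/(x-1),1]$. Since $1/(2\log^210^5)<0.00378$, (A) gives
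$$V_0V(x)\log x\le1.0038\,U_N\quad(10^5\le x\le y),$$
$$V_0V(x)\log x\ge0.9999\,U_N\quad(z\le x\le y).$$
Thus Lemma 1 applies with $c=1.0038\,U_N/V_0$, and
$$0.996\,c\le V(x)\log x\le c\qquad(x=z,\ y).\tag{8}$$

### Step 3. The three sieve bounds

Put $\Gamma=2e^\gamma c/\log D$. We apply Lemma 1 as follows. The ranges for $s$ come from (8).

| Set | $x$ | $X$ | Level | Range of $s$ |
|---|---|---|---|---|
| $\mathcal A'$ | $z$ | $X_{\mathcal A}$ | $D$ | $[3.976,\,4]$ |
| $\mathcal A'_q$ | $z$ | $X_{\mathcal A}/(q-1)$ | $D/q$ | $[1.3,\,3]$ |
| $\mathcal B'$ | $y$ | $X_{\mathcal B}$ | $D$ | $[1.4,\,1.5]$ |

Formula (1) evaluates the main terms, and Lemma 5 bounds the remainders. In the second row the moduli $dq$ are distinct divisors of $P/W$ not exceeding $D$, so Lemma 5 covers all $q$ at once. We obtain
$$S(\mathcal A',z)\ge\Gamma X_{\mathcal A}\log2.976-\frac N{L^3},$$
$$\sum_qS(\mathcal A'_q,z)\le\Gamma X_{\mathcal A}\sum_q\frac1{q-1}\cdot\frac{0.499}{0.499-t_q}+\frac N{L^3},$$
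$$S(\mathcal B',y)\le\Gamma X_{\mathcal B}+\frac N{L^3}.$$

We have $2\log2.976>2.181$. By (4), the sum over $q$ on the right is at most
$$(1+\varepsilon)\Big(\int_{1/8}^{1/3}\frac{0.499\,dt}{t(0.499-t)}+\frac1L\Big)=(1+\varepsilon)\Big(\log\frac{2.992}{0.497}+\frac1L\Big)<1.796.$$

Inserting these bounds into (7), and using Lemmas 2 and 5, gives
$$\begin{aligned}2\pi_2(N)&\ge\Gamma\,(0.385X_{\mathcal A}-X_{\mathcal B})-\frac{5N}{L^3}\\&\ge\Gamma V_0\frac NL\big(0.385(1-\varepsilon)-0.372(1+\varepsilon)\big)-\frac{5N}{L^3}.\end{aligned}$$
The last bracket exceeds $0.0129$, and $\Gamma V_0>4e^\gamma U_N/L>7U_N/L$. Also $U_N\ge2e^{-\gamma}\prod_{n\ge2}(1-n^{-2})=e^{-\gamma}>1/2$. Hence
$$2\pi_2(N)>\Big(0.09-\frac{10}L\Big)\frac{U_NN}{L^2}>\frac2{25}\cdot\frac{U_NN}{L^2}.\qquad∎$$

**Remark.** It is also shown in [BJS] that every even $N\ge4$ is a prime plus a product of at most $e^{29.3}$ primes. This follows at once from our theorem. For $N<\exp(\exp20)$, write $N=2+(N-2)$ and note that $N-2$ has fewer than $e^{20}/\log2<e^{21}$ prime factors.
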